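\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{The uniqueness of multiplicative Chow--K\"unneth decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety that is regular or has non-zero Euler
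characteristic. We show that any two multiplicative Chow--K\"unneth
decompositions of $X$ have the same classes in continuous \'etale cohomology. If
the motive of $X$ is finite-dimensional and $X$ satisfies the Lefschetz standard
conjecture, we classify these decompositions modulo rational equivalence, and
find that a given filtration of the motive has at most one multiplicative
splitting. We also show that the remaining ambiguity cannot be removed without
solving a classical conjecture: for regular varieties whose motive is generated
by hyperelliptic curves, uniqueness is equivalent to Beauville's vanishing
conjecture for products of hyperelliptic Jacobians.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety of dimension $d$. Pulling back along the
diagonal makes its rational Chow motive $\h(X)$ into a commutative algebra. A
\emph{Chow--K\"unneth decomposition} \cite{murre} is a decomposition
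$\h(X)=\bigoplus_{i=0}^{2d}\h^i(X)$, given by orthogonal idempotents
$\pi^i\in\CH^d(X\times X)$, in which the cohomology of $\h^i(X)$ is $\HH^i(X)$.
Following Shen and Vial \cite{sv}, it is called \emph{multiplicative} if it is a
grading of the algebra $\h(X)$. It then splits the filtration
$\h^{\leq i}(X):=\bigoplus_{j\leq i}\h^j(X)$, which should induce the
Bloch--Beilinson filtration on Chow groups, compatibly with the intersection
product.

Such decompositions exist for abelian varieties \cite{beauville,kunnemann} and K3
surfaces \cite{bv}, and Beauville's splitting principle \cite{beauville1} leads
one to expect them for hyperK\"ahler varieties. Much less is known about their
uniqueness. Some restriction is needed, since the translations of an abelian
variety move its decomposition. The problem was considered by Fu, Laterveer and
Vial \cite{flv}, who settled it for curves and proved uniqueness for regular
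surfaces whose motive is finite-dimensional in the sense of Kimura \cite{kimura}.
We study it in arbitrary dimension.

Our first result makes no assumption on the motive. We write $b_1(X)$ for the
first Betti number and $\chi(X)$ for the topological Euler characteristic, and we
call $X$ \emph{regular} if $b_1(X)=0$.

\begin{thm2}\label{thm cont}
Let $X$ be a smooth projective variety of dimension $d$ over a finitely generated
field $k$, with two multiplicative Chow--K\"unneth decompositions $\{\pi^i\}$ and
$\{\varpi^i\}$. Assume that $b_1(X)=0$, or that $\chi(X)\neq0$, or that
$\pi^0=\varpi^0$. Then, for all $i$, the cycles $\pi^i$ and $\varpi^i$ have the
same class in the continuous \'etale cohomology group
$\HH^{2d}_{\mathrm{cont}}(X\times X,\Q_\ell(d))$.
\end{thm2}

The cohomology here is taken over $k$ and not over $\bar k$. The class in
question thus records the $\ell$-adic Abel--Jacobi invariant and all its higher
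analogues, and it is expected to determine the cycle \cite{jannsen,jannsen2}. The
same proof shows that the multiplicative decompositions of smooth projective
families studied by Voisin \cite{voisin} are unique, over any base, when the
fibers are regular or have non-zero Euler characteristic (Theorem
\ref{thm family}).

Modulo rational equivalence we obtain a classification. Given a multiplicative
Chow--K\"unneth decomposition, let $\Der^+\h(X)$ be the space of derivations of
the algebra $\h(X)$ that map each $\h^i(X)$ to $\bigoplus_{j>i}\h^j(X)$.

\begin{thm2}\label{thm rat}
Let $X$ be a smooth projective variety that has a finite-dimensional motive and
satisfies the Lefschetz standard conjecture, for instance a complex variety whose
motive is of abelian type. Let $\{\pi^i\}$ be a multiplicative Chow--K\"unneth
decomposition of $X$.
\begin{enumerate}[(i)]
\item The map $E\mapsto\{e^E\pi^ie^{-E}\}$ is a bijection from $\Der^+\h(X)$ to
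the set of multiplicative Chow--K\"unneth decompositions $\{\varpi^i\}$ with
$\varpi^0=\pi^0$.
\item If $b_1(X)=0$ or $\chi(X)\neq0$, then every multiplicative Chow--K\"unneth
decomposition is of this form, and no two of them define the same filtration of
$\h(X)$.
\end{enumerate}
\end{thm2}

Murre's conjecture (B) for $X\times X$ \cite{murre} predicts that there is no
non-zero morphism $\h^i(X)\to\h^j(X)$ with $j>i$, and hence that
$\Der^+\h(X)=0$. We prove the latter vanishing in several cases (Corollary
\ref{cor cases}). In particular, a multiplicative Chow--K\"unneth decomposition
is unique, when it exists, on every complex rationally connected threefold. Among
complex varieties with finite-dimensional motive, it is unique on surfaces with
$\chi\neq0$, on Calabi--Yau threefolds, and on complete intersections of
dimension at least two.

We do not prove uniqueness modulo rational equivalence for all regular varieties,
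and our last theorem explains why. Beauville \cite{beauville} conjectured that,
for an abelian variety $A$,
\begin{equation}\label{eq beauville}
\CH^p(\h^m(A))=0\quad\text{whenever }m>2p,
\end{equation}
where $\h^m(A)$ is the summand on which multiplication by $n$ acts as $n^m$.

\begin{thm2}\label{thm equiv}
Over the complex numbers, the following statements are equivalent.
\begin{enumerate}[(i)]
\item The vanishing \eqref{eq beauville} holds for all products of Jacobians of
hyperelliptic curves.
\item A regular smooth projective variety whose motive lies in the tensor
category generated by hyperelliptic curves has at most one multiplicative
Chow--K\"unneth decomposition.
\end{enumerate}
\end{thm2}

Likewise, uniqueness for all regular varieties would imply the weak Lefschetz
conjecture for the rational Chow groups of smooth double covers of projective
space (Remark \ref{rmk double}).
\medskip

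\textbf{Outline.} A grading of an algebra is determined by the derivation that
multiplies the $i$-th summand by $i$, so two gradings differ by a derivation. In
section 1 we analyze this difference in an arbitrary tensor category. Its
components of negative degree vanish by an argument of Blanchard
\cite{blanchard}, originally given for the cohomology ring of a K\"ahler
manifold, and its components of positive degree are removed by conjugation.
Theorems \ref{thm cont} and \ref{thm rat} are deduced in sections 2 and 3. In
section 4 we use quotients and blow-ups to build regular varieties on which any
cycle violating \eqref{eq beauville} would give a derivation of positive degree,
and we prove Theorem \ref{thm equiv}.
\medskip

\textbf{Conventions.} Varieties are geometrically connected and Chow groups have
rational coefficients. Motives are contravariant, $\h(\PP^1)=\one\oplus\LL$, and
$\CH^p(M):=\Hom(\LL^p,M)$. A \emph{Tate motive} is a finite sum of powers of
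$\LL$. Cohomology is $\ell$-adic for a fixed prime $\ell$ invertible in the
ground field; over the complex numbers we also use Betti cohomology. The tensor
category generated by some motives is understood to contain $\LL^{\pm1}$ and to
be stable under sums and summands. Elliptic curves count as hyperelliptic.

\section{Gradings and derivations}

Let $\mathcal C$ be a $\Q$-linear idempotent-complete symmetric monoidal
category. We fix an invertible object $\LL$ such that the symmetry of
$\LL\otimes\LL$ is the identity. Let $A$ be a commutative unital algebra in
$\mathcal C$, with multiplication $\mu$. For morphisms $a:U\to A$ and $b:V\to A$
we write $ab:=\mu\circ(a\otimes b)$. A \emph{derivation} is an endomorphism $D$
of $A$ such that $D\mu=\mu(D\otimes\id+\id\otimes D)$.

A \emph{grading} is a decomposition $A=\bigoplus_{i=0}^{2d}A^i$, with projectors
$\pi^i$, such that $\mu$ maps $A^i\otimes A^j$ to $A^{i+j}$. The endomorphism
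$H:=\sum_ii\pi^i$ is then a derivation. In particular it kills the unit, which
therefore factors through $A^0$. Every derivation $D$ is the sum of its
homogeneous components $D_r:=\sum_i\pi^{i+r}D\pi^i$. Comparing degrees in the
Leibniz rule shows that each $D_r$ is a derivation. We write $\Der^rA$ for the
derivations of degree $r$ and $\Der^+A:=\bigoplus_{r>0}\Der^rA$. The latter is a
nilpotent Lie algebra, and $\exp(\Der^+A)$ is a group of automorphisms of the
algebra $A$.

\begin{defn}\label{def lefschetz}
A graded algebra $A=\bigoplus_{i=0}^{2d}A^i$, with $d\geq1$, is a
\emph{Lefschetz algebra} if
\begin{enumerate}[(a)]
\item the unit $\one\to A^0$ is an isomorphism;
\item there is a morphism $\int:A\to\LL^d$, vanishing on $A^i$ for $i\neq2d$,
such that the pairing $\int\circ\,\mu$ exhibits $A\otimes\LL^{-d}$ as the dual of
$A$;
\item there is a morphism $\omega:\LL\to A^2$ such that multiplication by
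$\omega^r$ is an isomorphism $\LL^r\otimes A^{d-r}\to A^{d+r}$ for
$0\leq r\leq d$.
\end{enumerate}
\end{defn}

\subsection{Derivations of negative degree}
For cohomology rings the next lemma is due to Blanchard \cite{blanchard}; see
also \cite{deligne,meier}. We check that the proof makes sense in $\mathcal C$.

\begin{lem}\label{lem blanchard}
Let $A$ be a Lefschetz algebra and let $D\in\Der^{-r}A$ with $r\geq1$. If $r=1$,
assume that $D$ vanishes on $A^1$. Then $D=0$.
\end{lem}

\begin{proof}
We first show that $D\omega=0$. This is clear if $r\geq3$. If $r=2$, applying $D$
to $\omega^{d+1}=0$ gives $\omega^dD\omega=0$. Since $D\omega$ takes values in
$A^0$, it vanishes by (c). If $r=1$, let $a:A^1\to A$ be the inclusion. Applying
$D$ to $a\omega^d=0$ gives $a\omega^{d-1}D\omega=0$. Thus
$\omega^{d-1}D\omega:\LL^d\to A^{2d-1}$ is orthogonal to $A^1$, and hence to $A$.
It vanishes by (b), and then $D\omega=0$ by (c).

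It follows that $D$ commutes with multiplication by $\omega$. We now show by
induction that $D$ vanishes on $A^i$ for $i\leq d$. Multiplication by
$\omega^{d-i+2}$ identifies $A^{i-2}$, up to a twist, with $A^{2d-i+2}$. As
$\mathcal C$ is idempotent-complete, we get a decomposition
\[
A^i=P\oplus\omega A^{i-2},\qquad \omega^{d-i+1}P=0 .
\]
The second summand is killed by $D$, by induction. The restriction
$D|_P:P\to A^{i-r}$ is killed by $\omega^{d-i+1}$, hence by $\omega^{d-i+r}$, so
it vanishes by (c). Finally, $A^i=\omega^{i-d}A^{2d-i}$ for $i>d$.
\end{proof}

\begin{lem}\label{lem euler}
Let $A$ be a Lefschetz algebra whose categorical dimension
$\dim A:=\operatorname{tr}(\id_A)$ is a non-zero rational number. Then every
$D\in\Der^{-1}A$ vanishes on $A^1$.
\end{lem}

\begin{proof}
Let $\delta:A^1\to A^0=\one$ be the restriction of $D$, and let
$\nu:A^1\otimes A\to A$ be the restriction of $\mu$. The Leibniz rule reads
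\[
D\circ\nu-\nu\circ(\id\otimes D)=\delta\otimes\id_A .
\]
Take the partial trace along $A$. The two terms on the left have the same partial
trace, so $(\dim A)\,\delta=0$.
\end{proof}

\subsection{Comparing two gradings}

\begin{prop}\label{prop conj}
Let $A$ be a Lefschetz algebra with projectors $\pi^i$. Let
$\{\varpi^i:0\leq i\leq2d\}$ be the projectors of a second grading of $A$, and
set $D:=\sum_ii(\varpi^i-\pi^i)$. Assume that the component $D_0$ is nilpotent
and that one of the following holds:
\[
A^1=0,\qquad \dim A\in\Q\setminus\{0\},\qquad \varpi^0=\pi^0 .
\]
Then there is a unique $E\in\Der^+A$ such that $\varpi^i=e^E\pi^ie^{-E}$ for all
$i$.
\end{prop}

\begin{proof}
Put $H':=\sum_ii\varpi^i$, so that $D=H'-H$ is a derivation. Its component
$D_{-1}$ vanishes on $A^1$. This is obvious in the first case and is Lemma
\ref{lem euler} in the second. In the third it follows from
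$\pi^0D=\varpi^0H'-\pi^0H=0$. By Lemma \ref{lem blanchard} we thus have
\[
H'=H+D_0+\sum_{r>0}D_r .
\]

Let $r>0$ be the least index with $D_r\neq0$, if there is one. The operator
$r+\operatorname{ad}D_0$ is invertible on $\Der^rA$, because $D_0$ is nilpotent.
Choose $F\in\Der^rA$ with $rF+[D_0,F]=D_r$. Since $[H,F]=rF$, the derivation
$e^FH'e^{-F}$ equals $H+D_0$ up to components of degree $>r$. After finitely many
such steps we obtain $g\in\exp(\Der^+A)$ with
\[
g^{-1}H'g=H+D_0 .
\]
The left-hand side is killed by the polynomial $\prod_{j=0}^{2d}(t-j)$.
Restricting to $A^i$ gives $\prod_j(D_0+i-j)=0$. The factors with $j\neq i$ are
invertible, so $D_0=0$. Hence $H'=gHg^{-1}$. Each $\pi^i$ is a Lagrange
interpolation polynomial in $H$, and $\varpi^i$ is the same polynomial in $H'$.
Therefore $\varpi^i=g\pi^ig^{-1}$.

For uniqueness, an element of $\exp(\Der^+A)$ that commutes with all the $\pi^i$
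is homogeneous of degree $0$, so it is the identity. This last argument applies
to any graded algebra.
\end{proof}

\section{Uniqueness in the derived category}

\subsection{Continuous \'etale cohomology}\label{sec cont}
Let $\{\pi^i\}$ be a multiplicative Chow--K\"unneth decomposition of a variety
$X$ of dimension $d\geq1$, and let $\int:\h(X)\to\LL^d$ be the trace morphism.
The group $\Hom(\h(X),\LL^d)=\CH^0(X)=\Q$ is detected by cohomology, so
\begin{equation}\label{eq int}
\textstyle\int\circ\,\gamma=0\quad\text{for every }\gamma\in
\operatorname{End}\h(X)\text{ that acts as zero on }\HH^{2d}(X).
\end{equation}
Taking $\gamma=\pi^i$ with $i\neq2d$ and using Poincar\'e duality, we see that
$\h(X)$ satisfies condition (b) of Definition \ref{def lefschetz}. This is the
known fact that multiplicative decompositions are self-dual; see \cite{flv}. We
take $\omega:=\pi^2\circ c_1(L)$ for an ample line bundle $L$; it is homologous
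to $c_1(L)$. We also note that $\dim\h(X)=\chi(X)$.

\begin{proof}[Proof of Theorem \ref{thm cont}]
We use the $\ell$-adic realization \cite{ekedahl,ivorra,jannsen}. This is a
$\Q$-linear tensor functor $R$ from Chow motives over $k$ to
$\mathrm D^b_c(\operatorname{Spec}k,\Q_\ell)$. It sends the motive of
$f:Y\to\operatorname{Spec}k$ to $Rf_*\Q_\ell$ and $\LL$ to $\Q_\ell(-1)[-2]$, and
it induces the cycle class map
$\CH^p(Y)\to\HH^{2p}_{\mathrm{cont}}(Y,\Q_\ell(p))$. By duality, we must show
that $R(\pi^i)=R(\varpi^i)$.

Grade $A:=R\h(X)$ by the $R(\pi^i)$. Then $A^i=\HH^i(X_{\bar k},\Q_\ell)[-i]$. A
morphism in the derived category is an isomorphism if it is one on cohomology, so
conditions (a) and (c) follow from the connectedness of $X$ and the hard
Lefschetz theorem \cite{weil2}. Thus $A$ is a Lefschetz algebra.

An endomorphism of $A^i$ is determined by its action on cohomology. As $\pi^i$
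and $\varpi^i$ act in the same way on cohomology, the component $D_0$ in
Proposition \ref{prop conj} is zero. Moreover $\Hom(A^i,A^j)=0$ for $j>i$, since
it is an Ext group of negative degree. Hence $\Der^+A=0$, and Proposition
\ref{prop conj} gives the result.
\end{proof}

\subsection{Families}
Let $f:\mathcal X\to B$ be a smooth projective morphism of complex varieties with
connected fibers. Deligne \cite{deligne} proved that there are isomorphisms
\begin{equation}\label{eq decomposition}
Rf_*\Q\cong\bigoplus_iR^if_*\Q[-i]
\end{equation}
inducing the identity on cohomology sheaves. Voisin \cite{voisin} studied whether
one of them is compatible with cup-product.

\begin{thm}\label{thm family}
If the fibers of $f$ are regular or have non-zero Euler characteristic, then at
most one such isomorphism \eqref{eq decomposition} is compatible with
cup-product.
\end{thm}

\begin{proof}
We work in the bounded derived category of sheaves on $B$, with $\LL=\Q[-2]$. An
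isomorphism compatible with cup-product makes $Rf_*\Q$ a graded algebra. It is a
Lefschetz algebra: take for $\int$ the trace map, which vanishes on
$R^if_*\Q[-i]$ for $i<2d$ for degree reasons, and for $\omega$ the degree-$2$
component of a relatively ample class. The remaining conditions are checked on
stalks. The categorical dimension of $Rf_*\Q$ is the Euler characteristic of a
fiber. As in the preceding proof, any two such isomorphisms therefore have the
same projectors. They then differ by automorphisms of the sheaves $R^if_*\Q$, and
these are the identity by assumption.
\end{proof}

\section{Uniqueness modulo rational equivalence}

By Kimura \cite{kimura}, a homologically trivial endomorphism of a
finite-dimensional motive is nilpotent. Hence an endomorphism of such a motive
that is the identity on cohomology is invertible, and a finite-dimensional motive
with no cohomology is zero.

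\subsection{Proof of Theorem \ref{thm rat}}
We check that $\h(X)$, graded by the $\pi^i$, is a Lefschetz algebra. Condition
(b) was verified in \S\ref{sec cont}. The morphisms in (a) and (c) have algebraic
inverses modulo homological equivalence: a zero-cycle of degree one provides the
first, and the Lefschetz standard conjecture provides the others. They are
therefore isomorphisms.

Let $\{\varpi^i\}$ be another multiplicative Chow--K\"unneth decomposition. The
component $D_0$ of Proposition \ref{prop conj} is homologically trivial, hence
nilpotent. If $b_1(X)=0$, then $\h^1(X)=0$. So the proposition applies as soon as
$\varpi^0=\pi^0$, $b_1(X)=0$ or $\chi(X)\neq0$, and gives a unique
$E\in\Der^+\h(X)$ with $\varpi^i=e^E\pi^ie^{-E}$.

Conversely, any $E\in\Der^+\h(X)$ is homologically trivial, because morphisms of
motives preserve the cohomological degree. Therefore $\{e^E\pi^ie^{-E}\}$ is a
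multiplicative Chow--K\"unneth decomposition. We have $\pi^0E=0$ for degree
reasons and $E\pi^0=0$ because $E$ kills the unit, so the projector of degree $0$
is unchanged.

Finally, suppose that $E\neq0$, and let $E_r$ be its lowest non-zero component.
Then $\pi^{i+r}\varpi^i\pi^i=E_r\pi^i$ is non-zero for some $i$. So the image of
$\varpi^i$ is not contained in $\h^{\leq i}(X)$, and the two filtrations differ.
Since any of the decompositions may be taken as $\{\pi^i\}$, this proves the last
assertion.
\qed

\begin{rmk}\label{rmk abelian}
A motive is of \emph{abelian type} if it lies in the tensor category generated by
abelian varieties. Such motives are finite-dimensional \cite{kimura}. Over the
complex numbers, homological and numerical equivalence agree on abelian varieties
\cite{lieberman}. Homological motives of abelian type thus form a semisimple
abelian category \cite{jannsen3}, in which a morphism is invertible if it is so
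on cohomology. Hence a complex variety with motive of abelian type satisfies the
hypotheses of Theorem \ref{thm rat}.
\end{rmk}

\subsection{Varieties without derivations of positive degree}

\begin{cor}\label{cor cases}
Let $X$ be a smooth projective complex variety of dimension $d$ with
finite-dimensional motive. Assume that one of the following holds:
\begin{enumerate}[(i)]
\item $d=2$;
\item $\h(X)$ is a sum of Tate twists of summands of motives of curves;
\item $d\geq2$ and $\HH^i(X,\Q)$ is spanned by products of divisor classes for
all $i<d$.
\end{enumerate}
Then a multiplicative Chow--K\"unneth decomposition of $X$ is determined by
$\pi^0$. If moreover $b_1(X)=0$ or $\chi(X)\neq0$, there is at most one.
\end{cor}

Case (ii), in which finite-dimensionality is automatic, includes all rationally
connected threefolds \cite{gg}. Case (iii) includes complete intersections of
dimension at least two and threefolds with $h^{1,0}=h^{2,0}=0$.

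\begin{proof}
The Lefschetz standard conjecture is known for surfaces, and it holds in case
(ii) by Remark \ref{rmk abelian}. It holds in case (iii) because all the
cohomology outside the middle degree is algebraic. By Theorem \ref{thm rat}, it
remains to prove that $\Der^+\h(X)=0$.

In cases (i) and (ii) we show that $\Hom(\h^i(X),\h^j(X))=0$ for $j>i$. By
finite-dimensionality, the motives $\h^i(X)$ do not depend, up to isomorphism, on
the Chow--K\"unneth decomposition. For Murre's decomposition of a surface the
vanishing is \cite[Theorem 7.3.10]{kmp}. In case (ii), $\h^{2a}(X)$ is a sum of
copies of $\LL^a$, and $\h^{2a+1}(X)$ is a summand of a sum of motives
$\h^1(C)\otimes\LL^a$. There are no morphisms between distinct powers of $\LL$.
By duality, the other groups to be considered are $\CH^p(\h^1(C))$ and
$\CH^p(\h^1(C)\otimes\h^1(C'))$ with $p\leq0$, and these vanish.

In case (iii) we have $b_1(X)=0$, so $\CH^1(X)$ injects into cohomology. Divisors
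therefore factor through $\h^2(X)$. A derivation $E$ of degree $r>0$ kills them,
and so it kills their products. By hard Lefschetz, these products span $\HH^i(X)$
for every $i\neq d$. Thus $\h^i(X)=0$ for odd $i\neq d$. For $2a\neq d$, choose
products $x_s$ that form a basis of $\HH^{2a}(X)$, and cycles $y_s$ that form the
dual basis. The endomorphism $u\mapsto\sum_sx_s\int y_su$ of $\h^{2a}(X)$ is the
identity on cohomology, hence invertible, and it is killed by $E$. So $E$
vanishes on $\h^i(X)$ for $i\neq d$. Let $u$ and $v$ be the inclusions of
$\h^d(X)$ and $\h^{d-r}(X)$. By \eqref{eq int},
\[
\textstyle\int(Eu)v=\int E(uv)-\int u(Ev)=0 ,
\]
and therefore $Eu=0$ by duality.
\end{proof}

\section{Constructing derivations of positive degree}

From now on the ground field is the field of complex numbers. Criteria for a
multiplicative Chow--K\"unneth decomposition to pass to blow-ups and finite
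quotients were given in \cite{sv,sv2}. We carry a more precise property through
the same two operations.

\subsection{Varieties with an involution}
A Tate motive $T$ is canonically graded, with $T^{2a}$ the sum of the copies of
$\LL^a$, and every algebra structure on $T$ respects this grading. We write
$T^{>0}:=\bigoplus_{a>0}T^{2a}$.

\begin{defn}
Let $Y$ be a smooth projective variety with an involution $\iota$ that has a
fixed point. Write $\h(Y)=T\oplus M$, where $T$ is the invariant part and $M$ is
the anti-invariant part. We say that $(Y,\iota)$ is \emph{elementary} if $T$ is a
Tate motive and $T^{>0}\cdot M=0$.
\end{defn}

The motive $M$ restricts to zero on any smooth subvariety of the fixed locus. By
the projection formula, it is therefore killed by every cycle supported on the
fixed locus. In particular, a smooth double cover of $\PP^m$ is elementary, since
$T\cong\h(\PP^m)$ is spanned by the powers of the ramification divisor. For $m=1$
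these are the hyperelliptic curves (and $\PP^1$).

The varieties in the next lemma are obtained by the construction of Cynk and
Hulek \cite{ch}. Multiplicative Chow--K\"unneth decompositions for varieties of
this kind were constructed by Laterveer and Vial \cite{lv}.

\begin{lem}\label{lem ch}
Let $C_1,\ldots,C_m$ be hyperelliptic curves. There is an elementary pair
$(Y,\iota)$ with $\dim Y=m$ and $M\cong\h^1(C_1)\otimes\cdots\otimes\h^1(C_m)$.
\end{lem}

\begin{proof}
We argue by induction on $m$, requiring also that the fixed locus $F$ of $\iota$
be a smooth divisor with Tate motive. For $m=1$ take $Y=C_1$.

Let $(Y,\iota)$ be such a pair, and let $C$ be a hyperelliptic curve with
involution $\sigma$ and fixed set $W$. Let $Z$ be the blow-up of $Y\times C$
along $F\times W$. The fixed locus of $\iota\times\sigma$ on $Z$ is the
exceptional divisor, so $Y':=Z/(\iota\times\sigma)$ is smooth. The fixed locus of
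the involution of $Y'$ induced by $\sigma$ is the image of the strict transforms
of $F\times C$ and $Y\times W$. It is thus the smooth divisor
$(F\times\PP^1)\sqcup((Y/\iota)\times W)$, whose motive is Tate.

The algebra $\h(Y')$ is the invariant subalgebra of $\h(Z)$. By the blow-up
formula, its invariant and anti-invariant parts under $\sigma$ are
\[
T'=\big(T\otimes\h(C)^\sigma\big)\oplus\big(\h(F\times W)\otimes\LL\big),\qquad
M'=M\otimes\h^1(C).
\]
So $T'$ is Tate. The positive-degree part of its first summand kills $M'$,
because $(Y,\iota)$ and $(C,\sigma)$ are elementary. Its second summand is
supported on the exceptional divisor. That divisor maps to $Y\times W$, where
$M'$ restricts to zero, so the second summand kills $M'$ too.
\end{proof}

\subsection{Two blow-ups}
Let $(Y,\iota)$ be an elementary pair of dimension $m$, and let $p$ be an integer
with $2\leq p<m/2$. Let $Y_1$ be the blow-up of $Y$ at a fixed point $o$ of
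$\iota$. In its exceptional divisor $\PP^{m-1}$, choose a smooth quadric
$Q\subset\PP^{2p-1}\subset\PP^{m-1}$ of dimension $2p-2$. Let $\rho:X\to Y_1$ be
the blow-up of $Q$. The blow-up formula gives
\[
\h(X)=T_X\oplus M ,
\]
where the Tate motive $T_X$ is the sum of $T$ and of the summands supported on
the two exceptional divisors.

\begin{lem}\label{lem algebra}
The motive $T_X$ is a subalgebra of $\h(X)$, and we have $T_X^{>0}\cdot M=0$ and
$M\cdot M\subset T_X^{2m}$. Placing $M$ in degree $m$ defines a multiplicative
Chow--K\"unneth decomposition of $X$, and $b_1(X)=0$.
\end{lem}

\begin{proof}
On $Y$, the summands $T$ and $M$ are orthogonal, and $M\cdot M\subset T$. The
product $M\cdot M$ is orthogonal to $T^{>0}$, because $T^{>0}$ kills $M$. Hence
$M\cdot M\subset T^{2m}$. An invariant ample class kills $M$, so the cohomology
of $M$ lies in degree $m$ by hard Lefschetz and duality. Since $m\geq5$, this
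gives $b_1(X)=0$.

Both exceptional divisors map to $o$, where $M$ restricts to zero. Therefore
$T_X^{>0}\cdot M=0$, and $T_X$ is the orthogonal complement of $M$ in $\h(X)$.
The product $T_X^{>0}\cdot T_X^{>0}$ kills $M$, so it is orthogonal to $M$ and
lies in $T_X$. Together these statements show that the decomposition is
multiplicative.
\end{proof}

The purpose of the blow-ups is to create a class of codimension $p$ that is not a
sum of products. We state this in dual form.

\begin{lem}\label{lem socle}
There is a non-zero $y\in\CH^{m-p}(T_X)$ such that $ty=0$ for all
$t\in\CH^a(T_X)$ with $0<a<p$.
\end{lem}

\begin{proof}
As $T_X$ is a Tate subalgebra, we may compute in cohomology. Let $c=m-2p+2$ be
the codimension of $i:Q\hookrightarrow Y_1$, and let $N$ be its normal bundle.
Let $j:G\hookrightarrow X$ be the exceptional divisor, with projection
$q:G\to Q$, and put $\zeta:=-G|_G$. Let $h$ be the hyperplane class of $Q$, and
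let $\xi\in\HH^{2p-2}(Q)$ be the difference of the classes of its two rulings.
Then $h\xi=0$ and $i_*\xi=0$. We set
\[
y:=j_*(\zeta^{c-2}q^*\xi).
\]
This class has codimension $m-p$ and is non-zero by the blow-up formula.

The Chern classes of $N$ are multiples of powers of $h$. The projective bundle
relation therefore gives $\zeta^cq^*\xi=0$. The key formula
\cite[Proposition 6.7(a)]{fulton} gives
\[
j_*(\zeta^{c-1}q^*\xi)=j_*\big(c_{c-1}(q^*N/\mathcal O(-1))\,q^*\xi\big)
=\rho^*i_*\xi=0 .
\]
It thus suffices to show that $j^*t$ is a polynomial in $q^*h$ and $\zeta$; it
has no constant term since $a>0$. Write $t=\rho^*t_1+j_*\beta$ with
$\beta\in\HH^{2a-2}(G)$. The class $i^*t_1$ is a multiple of $h^a$, because
$Q\subset\PP^{m-1}$. The class $\beta$ is a polynomial in $q^*h$ and $\zeta$,
because $2a-2<2p-2$. Since $j^*j_*\beta=-\zeta\beta$, we are done.
\end{proof}

\begin{prop}\label{prop inject}
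There is an injective linear map $\CH^p(M)\to\Der^+\h(X)$. Consequently, if the
regular variety $X$ has only one multiplicative Chow--K\"unneth decomposition,
then $\CH^p(M)=0$.
\end{prop}

\begin{proof}
We identify $T_X^{2m}$ with $\LL^m$ by means of $\int$. Let $\lambda:T_X\to\LL^p$
be the morphism $t\mapsto\int ty$. It is non-zero by duality, and it vanishes
outside $T_X^{2p}$. By Lemma \ref{lem socle}, it vanishes on
$T_X^{>0}\cdot T_X^{>0}$, and on $T_X^{>0}$ multiplication by $y$ is the morphism
\begin{equation}\label{eq ty}
\lambda\otimes\id:T_X^{>0}\otimes\LL^{m-p}\longrightarrow\LL^m=T_X^{2m}.
\end{equation}

Let $z:\LL^p\to M$ be an element of $\CH^p(M)$. Multiplication by $z$ is a
morphism $\LL^p\otimes M\to T_X^{2m}=\LL^m$, which we write as
$\id\otimes z^\dagger$ with $z^\dagger:M\to\LL^{m-p}$. Define an endomorphism
$E_z$ of $\h(X)$ by
\[
E_z|_{T_X}:=z\circ\lambda,\qquad E_z|_M:=-y\circ z^\dagger .
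\]
It is homogeneous of degree $m-2p>0$, and it kills the unit. We check the Leibniz
rule on the remaining summands of $\h(X)\otimes\h(X)$, using Lemma
\ref{lem algebra}.

On $T_X^{>0}\otimes T_X^{>0}$, the term $E_z\mu$ vanishes because $\lambda$ kills
products. The other two terms vanish because $M\cdot T_X^{>0}=0$.

On $M\otimes M$, the term $E_z\mu$ vanishes because $\lambda$ kills $T_X^{2m}$.
The other two terms vanish because $y\cdot M=0$.

On $T_X^{>0}\otimes M$, we have $\mu=0$ and
$\mu(E_z\otimes\id)=\lambda\otimes z^\dagger$, while
$\mu(\id\otimes E_z)=-\lambda\otimes z^\dagger$ by \eqref{eq ty}. The case of
$M\otimes T_X^{>0}$ follows by commutativity.

Thus $E_z\in\Der^+\h(X)$. The map $z\mapsto E_z$ is injective because $\lambda$
has a section. As noted at the end of the proof of Proposition \ref{prop conj},
the multiplicative Chow--K\"unneth decompositions $\{e^{E_z}\pi^ie^{-E_z}\}$ are
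then pairwise distinct.
\end{proof}

\subsection{Proof of Theorem \ref{thm equiv}}
Assume (ii), and let $A$ be a product of hyperelliptic Jacobians. The vanishing
\eqref{eq beauville} is known for $p\leq1$ \cite{beauville}, so let
$2\leq p<m/2$. The motive $\h^m(A)$ is a summand of $\h^1(A)^{\otimes m}$
\cite{kunnemann}, which is a sum of motives
$M=\h^1(C_1)\otimes\cdots\otimes\h^1(C_m)$ with the $C_i$ hyperelliptic. For each
such $M$, Lemmas \ref{lem ch} and \ref{lem algebra} provide a regular variety $X$
whose motive $T_X\oplus M$ lies in the tensor category generated by hyperelliptic
curves. By (ii) and Proposition \ref{prop inject}, $\CH^p(M)=0$. This proves (i).

Assume (i), and let $X$ be as in (ii), with a multiplicative Chow--K\"unneth
decomposition. By Remark \ref{rmk abelian} and Theorem \ref{thm rat}, it is
enough to show that $\Hom(\h^i(X),\h^j(X))=0$ for $j>i$. The motive $\h(X)$ is a
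summand of a finite sum $N$ of twists of $\h(A)$, for some product $A$ of
hyperelliptic Jacobians. Write $N=\bigoplus_iN^i$, where $N^i$ is the sum of the
summands $\h^a(A)\otimes\LL^s$ with $a+2s=i$. The composite
$\h^i(X)\to N^i\to\h^i(X)$ is the identity on cohomology, so $\h^i(X)$ is a
summand of $N^i$.

We are thus reduced to morphisms $\h^a(A)\otimes\LL^s\to\h^b(A)\otimes\LL^t$ with
$b+2t>a+2s$. Since $\h^a(A)^\vee\cong\h^a(A)\otimes\LL^{-a}$ \cite{kunnemann},
they form the group
\[
\CH^{a+s-t}\big(\h^a(A)\otimes\h^b(A)\big)\subset
\CH^{a+s-t}\big(\h^{a+b}(A\times A)\big).
\]
We have $a+b>2(a+s-t)$, so this group vanishes by (i).
\qed

\begin{rmk}\label{rmk double}
Proposition \ref{prop inject} also applies to a smooth double cover $Y$ of
$\PP^m$. Uniqueness of multiplicative Chow--K\"unneth decompositions for all
regular varieties would therefore give $\CH^p(Y)=\Q$ for $2\leq p<m/2$. This is
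the analogue for double covers, with rational coefficients, of Hartshorne's weak
Lefschetz conjecture for Chow groups \cite{hartshorne}.
\end{rmk}

\end{document}
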